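\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fmod}[1]{\ulcorner #1\urcorner}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Powf}{\mathcal{P}_{\mathsf f}}
\newcommand{\Bag}{\mathcal{B}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\update}{\mathsf{update}}
\newcommand{\group}{\mathsf{group}}

\title{Explaining Behavioural Inequivalence by Replaying Splits}
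\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of a theorem of Wißmann, Milius and
  Schröder: in a finite coalgebra for a zippable set functor, modal formulae
  defining all behavioural equivalence classes can be computed in quasilinear
  time. The known proof extends a coalgebraic Paige-Tarjan algorithm and imports
  its correctness and its run time analysis. We use a single partition instead,
  whose blocks are split in two. Each split is written to a log and later
  replayed as a splitter. Correctness then rests on one invariant, and the run
  time on two halving arguments. The only outside result needed is linear-time
  median selection. With the same assumptions and the same logic as before, we
  obtain the same run time, $\CO((m+n)\log n)$ times a functor-specific factor,
  on systems with $n$ states and $m$ edges. The bound on the dag size of the
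  formulae drops from $\CO(m\log n+n)$ to $3k-2$ nodes, where $k\le n$ is the
  number of classes. This is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

When two states of a finite transition system fail to be bisimilar, a formula of
Hennessy-Milner logic can be given as the reason. In Figure~\ref{fig:ts}, for
instance, $\Diamond\Diamond\top$ is true at $x_2$ and false at $x_3$, so it is a
\emph{distinguishing formula} for these states~\cite{Cleaveland}. The formula
$\Diamond\Diamond\top\wedge\Diamond\neg\Diamond\top$ does more. It holds at
$x_2$ and nowhere else, and thus separates $x_2$ from all inequivalent states at
once. A formula that defines an equivalence class in this way is called a
\emph{certificate}.

\begin{figure}[h]
  \centering
  \begin{tikzpicture}[x=1.8cm,>=latex,thick]
    \node (a) at (0,0) {$x_1$};
    \node (b) at (1,0) {$x_2$};
    \node (d) at (2,0) {$x_4$};
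    \node (c) at (3,0) {$x_3$};
    \path[->] (a) edge (b) (b) edge[loop above] (b) (b) edge (d) (c) edge (d);
  \end{tikzpicture}
  \caption{A transition system with four bisimilarity classes}
  \label{fig:ts}
\end{figure}

Wißmann, Milius and Schröder~\cite{WMS21,WMS22} compute certificates uniformly
for transition systems, automata, Markov chains and other system types, modelled
as coalgebras for a set functor $F$. Their main result
\cite[Thms.~3.13, 3.17, 3.20]{WMS21} has three parts. If $F$ is \emph{zippable},
then every behavioural equivalence class of a coalgebra with $n$ states and $m$
transitions receives a certificate in a logic derived from $F$. The certificates
share a dag of size $\CO(m\log n+n)$ and height at most $n+1$. Finally, if $F$
has a \emph{refinement interface} with factor $p(c)$, and $m$ counts the edges
in the encoding of the input, then the computation takes time
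$\CO((m+n)\cdot\log n\cdot p(c))$.

Their proof annotates a generic partition refinement algorithm~\cite{WDMS20},
which keeps a fine and a coarse partition, with two families of formulae. That
the algorithm finds the right partition, and does so in the stated time, is
taken from~\cite{WDMS20}. The size bound needs five further lemmas and
Trnková's theorem on the preservation of intersections by set functors.

In the present work, we prove all three parts from the definitions
(Theorems~\ref{thm:correct}, \ref{thm:size} and~\ref{thm:time}), for a simpler
algorithm with the same specification. Three changes make this short.
\begin{enumerate}
\item The coarse partition is replaced by the \emph{history} of the fine one.
  Splitters are read off a log of earlier splits, so they need not be searched
  for and come with their formulae.
\item All splits are binary. Reaching $k$ classes takes $k-1$ splits, each of
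  which adds three nodes to the dag. Transitions play no role in this count.
\item States are grouped by three-way partitioning around a median. A state that
  enters a recursive call has its set of companions halved, and this bounds the
  total cost of sorting.
\end{enumerate}

\paragraph{Related Work.}
The closest work is~\cite{WMS21} and its journal version~\cite{WMS22}, which has
the same size bound and the same structure of proof. We take the modalities and
the notion of domain-specific interpretation from there. Zippability and
refinement interfaces are due to Wißmann, Dorsch, Milius and
Schröder~\cite{WDMS20}, and the factor $p(c)$ to Deifel et al.~\cite{DMSW19}.
Our use of zippability follows~\cite{WDMS20}, as does our use of the interface,
including the call with an empty bag of labels. The shared weight cells go back
to the counters of Paige and Tarjan~\cite{PT87}, and processing the smaller half
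to Hopcroft~\cite{Hopcroft}.

Attaching formulae to the parts of a split block is an old
idea~\cite{Cleaveland,Korver}. For deterministic machines, Smetsers et
al.~\cite{SMJ16} store separating words in a splitting tree computed in
quasilinear time, and Valmari~\cite{Valmari12} processes smaller halves in the
order of their creation. Martens and Groote~\cite{MG23} use older blocks first
to obtain formulae of minimal modal depth. Our log applies this kind of
bookkeeping to the three-way splitters of Paige and Tarjan. Jacobs and
Wißmann~\cite{JW23} minimize coalgebras for arbitrary computable functors with a
single partition, and Sanada et al.~\cite{SKKMH} analyse such algorithms on the
tree of blocks. These two works do not construct formulae, and recomputing whole
successor structures typically costs an extra factor of the out-degree.

Earlier algorithms avoid a second logarithmic factor in sorting by means of
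splay trees~\cite{DHS03} or majority candidates~\cite{VF10,WDMS20}. We rely on
the classical fact that multisets with many repetitions are cheap to
sort~\cite{MS76}. Sharing of subformulae cannot be dispensed with, since
distinguishing formulae may need exponential tree size~\cite{FG10}.

\section{Preliminaries}\label{sec:prelim}

We write $1=\{0\}$, $2=\{0,1\}$ and $3=\{0,1,2\}$. Composition is denoted by
$g\cdot f$, disjoint union by $+$, and the unique map into $1$ by $!$. The
\emph{fibres} of a map $f$ on a set $T$ are the nonempty sets of the form
$\{x\in T\mid f(x)=t\}$. For $S\subseteq B\subseteq X$, the map
$\chi_B\colon X\to 2$ is the characteristic function of $B$, and
\[
  \chi_S^B\colon X\to 3
  \quad\text{is $2$ on $S$, \ $1$ on $B\setminus S$, \ and $0$ on $X\setminus B$.}
\]

\subsection{Coalgebra}

Fix a functor $F\colon\mathsf{Set}\to\mathsf{Set}$. A
\emph{coalgebra}~\cite{Rutten} is a set $C$ of \emph{states} together with a map
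$c\colon C\to FC$. A \emph{morphism} $h\colon(C,c)\to(D,d)$ is a map with
$d\cdot h=Fh\cdot c$. Two states are \emph{behaviourally equivalent}, written
$x\sim y$, if some morphism identifies them.

\begin{example}
  Coalgebras for the finite powerset functor $\Powf$ are finitely branching
  transition systems, and $\sim$ is bisimilarity. The functor $2\times(-)^A$
  yields deterministic automata under language equivalence. The functor of
  finitely supported maps into a commutative monoid yields weighted systems
  under weighted bisimilarity.
\end{example}

\subsection{Coalgebraic Logics}

An $r$-ary \emph{modality} $\heartsuit$ is interpreted by a \emph{predicate
lifting}~\cite{Pattinson,Schroder}. This is a family of maps
$\sem{\heartsuit}_X$ sending $r$ subsets of $X$ to a subset of $FX$, subject to
\emph{naturality}: for all $f\colon X\to Y$,
\[
  \sem{\heartsuit}_X(f^{-1}[U_1],\dots,f^{-1}[U_r])
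  =(Ff)^{-1}\big[\sem{\heartsuit}_Y(U_1,\dots,U_r)\big].
\]
Formulae are built from $\top$, $\neg$, $\wedge$ and modalities. In a coalgebra
$(C,c)$, a formula $\phi$ denotes a set $\sem{\phi}\subseteq C$. The Boolean
clauses are the usual ones, and
\[
  \sem{\heartsuit(\phi_1,\dots,\phi_r)}
  =c^{-1}\big[\sem{\heartsuit}_C(\sem{\phi_1},\dots,\sem{\phi_r})\big].
\]

\begin{proposition}[Adequacy~\cite{Pattinson,Schroder}]\label{prop:adequacy}
  Every set $\sem{\phi}$ is a union of $\sim$-classes.
\end{proposition}

As in~\cite{WMS21}, we store formulae in a dag whose inner nodes are modalities
and binary conjunctions, with negation as a flag on edges. A modality counts as
one node. The \emph{height} of a formula is the number of edges on a longest
path starting at its node.

\section{Constructing Distinguishing Formulae}\label{sec:main}

Throughout, $(C,c)$ is a coalgebra with $n$ states, $2\le n<\infty$, and with
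$k$ behavioural equivalence classes.

\begin{definition}
  A \emph{certificate} of $T\subseteq C$ is a formula $\phi$ with
  $\sem{\phi}=T$.
\end{definition}

\subsection{Paige-Tarjan with a Log}

We first describe the idea for transition systems. Suppose that a block $B$ has
been split into $S$ and $B\setminus S$. This may reveal further differences:
states can now be told apart by whether they have a successor in $S$, and by
whether they have one in $B\setminus S$. Paige and Tarjan~\cite{PT87} answer
both questions by visiting only the edges into the smaller part. This works when
the states within each block already agree on having a successor in $B$, and
their second, coarse partition keeps track of the sets $B$ for which this is so.

We obtain the same guarantee by handling the splits in the order in which they
happened. By the time the split of $B$ is handled, so is the split that created
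$B$. It does no harm if $S$ and $B\setminus S$ have been divided further in the
meantime, because those splits come later in the log.

\subsection{Generic Modal Operators}

For $F=\Powf$, the answers to the two questions are contained in the set
$F\chi_S^B(c(x))\subseteq 3$. This expression makes sense for every functor, and
its possible values serve as modalities.

\begin{definition}[\cite{WMS21}]\label{def:mod}
  The \emph{$F3$-modalities} are the binary modalities $\fmod t$, for $t\in F3$,
  with
  \[
    \sem{\fmod t}_X(U,B)=\{z\in FX\mid F\chi_{U\cap B}^{B}(z)=t\}.
  \]
\end{definition}

The following condition ensures that these modalities see enough.

\begin{definition}[\cite{WDMS20}]
  The functor $F$ is \emph{zippable} if, for all sets $A$ and $A'$, an element
  of $F(A+A')$ is determined by its images under
  \[
    F(A+{!})\colon F(A+A')\to F(A+1)
    \quad\text{and}\quad
    F({!}+A')\colon F(A+A')\to F(1+A').
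  \]
\end{definition}

For example, $\Powf$ is zippable because a subset of $A+A'$ is determined by its
parts in $A$ and in $A'$. Polynomial and monoid-valued functors are zippable as
well~\cite{WDMS20,DMSW19}. \emph{From now on, $F$ is assumed to be zippable.}

\subsection{Algorithmic Construction of Certificates}

We maintain a partition $P$ of $C$, a formula $\phi_T$ for each block $T\in P$,
and a \emph{log}. The log is a growing list of entries
$(S_j,B_j,\sigma_j,\beta_j)$, consisting of sets $S_j\subseteq B_j\subseteq C$
and two formulae. The intended meaning of the formulae is
\begin{equation}\label{eq:inv}
  \sem{\phi_T}=T,\qquad \sem{\beta_j}=B_j,\qquad \sem{\sigma_j}\cap B_j=S_j.
\end{equation}

\begin{algorithm}\label{alg}
  Start with $P=\{C\}$, $\phi_C=\top$, and the single entry $(C,C,\top,\top)$,
  which has number $0$. For $i=0,1,2,\dots$, as long as the log has an entry
  number $i$, perform \emph{round $i$}: put
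  \[
    v_i=F\chi_{S_i}^{B_i}\cdot c\colon C\to F3,
  \]
  and repeat the following \emph{split} while $v_i$ is not constant on some
  block $T\in P$.
  \begin{enumerate}
  \item[(A1)] Choose $t\in v_i[T]$. Put $G=\{x\in T\mid v_i(x)=t\}$ and
    $\theta=\fmod t(\sigma_i,\beta_i)$.
  \item[(A2)] Replace $T$ by $G$ and $T\setminus G$, with
    $\phi_G=\phi_T\wedge\theta$ and $\phi_{T\setminus G}=\phi_T\wedge\neg\theta$.
  \item[(A3)] Append $(G,T,\theta,\phi_T)$ to the log if $2|G|\le|T|$, and
    $(T\setminus G,T,\neg\theta,\phi_T)$ otherwise.
  \end{enumerate}
  Return $P$ and the formulae $\phi_T$ for $T\in P$.
\end{algorithm}

\begin{example}
  In Figure~\ref{fig:ts}, round $0$ splits off the deadlock, so $S_1=\{x_4\}$
  and $B_1=C$. The map $v_1$ sends $x_1,x_2,x_3$ to $\{1\},\{1,2\},\{2\}$,
  respectively. Hence round $1$ makes two splits, say with $S_2=\{x_3\}$,
  $B_2=\{x_1,x_2,x_3\}$ and $S_3=\{x_2\}$, $B_3=\{x_1,x_2\}$. Rounds $2$ and $3$
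  change nothing.
\end{example}

For $j\ge1$, we call the split that writes entry $j$ \emph{split $j$}, and write
$P_j$ for the partition immediately after it. We put $P_0=\{C\}$. Thus $P_j$
arises from $P_{j-1}$ by cutting $B_j$ into $S_j$ and $B_j\setminus S_j$. Let
$q_j\colon C\to P_j$ send each state to its block. These partitions occur only
in the analysis. The invariant says that the current partition is stable with
respect to the part of its history that has been replayed.

\begin{lemma}\label{lem:stable}
  From the end of round $i$ on, $Fq_i\cdot c$ is constant on every block of $P$.
\end{lemma}

When the log is exhausted, $P$ is therefore stable with respect to itself, and
each block consists of equivalent states. The converse needs no further
invariant, because the blocks are defined by formulae.

\begin{theorem}\label{thm:correct}
  Algorithm~\ref{alg} terminates after $k-1$ splits. It returns the partition
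  $C/{\sim}$ and a certificate for each of its blocks.
\end{theorem}

\begin{corollary}[Hennessy-Milner property~\cite{WMS21}]
  Two states of a finite $F$-coalgebra are behaviourally equivalent iff they
  satisfy the same formulae over the $F3$-modalities.
\end{corollary}

To distinguish just two inequivalent states, it suffices to take the formula
$\theta$ of the split that separates them, or its negation.

\subsection{Complexity Analysis}

\begin{theorem}\label{thm:size}
  The dag built by Algorithm~\ref{alg} has at most $3k-2$ nodes, each with at
  most two outgoing edges, and height at most $k$.
\end{theorem}

Since $k\le n$, this implies the bounds $\CO(m\log n+n)$ and $n+1$
of~\cite{WMS21}, however transitions are counted. Any dag needs at least $k/2$
nodes, as each node supplies at most two certificates: itself and its negation.

\begin{remark}
  A similar count improves the size bound for the original
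  algorithm~\cite[Alg.~3.11]{WMS21}. As specified, it creates at most two nodes
  per new block of its fine partition, and one node in each of its fewer than
  $k$ iterations. Its blocks are nonempty unions of $\sim$-classes, and any two
  of them are nested or disjoint. There are at most $2k-1$ such sets, so that
  dag also has size $\CO(k)$.
\end{remark}

For the run time, we need to say how the input is accessed. We state the
definition of~\cite[Def.~6.4]{WDMS20} and~\cite{DMSW19} as it applies to the
given coalgebra. Let $\Bag L$ denote the set of finite bags (multisets) over $L$.

\begin{definition}\label{def:interface}
  An \emph{encoding} presents $(C,c)$ by the values $F!(c(x))\in F1$ and a
  directed multigraph on $C$ with $m$ edges, labelled in a set $L$. We write
  $\ell(x,S)$ for the bag of labels on the edges from $x$ into $S$. A
  \emph{refinement interface} consists of a set $W$ and functions
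  \[
    \init\colon F1\times\Bag L\to W,\qquad
    \update\colon\Bag L\times W\to W\times F3\times W
  \]
  for which there exist \emph{weights} $w(x,B)\in W$ such that, for all $x\in C$
  and $S\subseteq B\subseteq C$,
  \begin{align}
    \init\big(F!(c(x)),\ell(x,C)\big)&=w(x,C),\notag\\
    \update\big(\ell(x,S),w(x,B)\big)
      &=\big(w(x,S),\;F\chi_S^B(c(x)),\;w(x,B\setminus S)\big).\label{eq:update}
  \end{align}
  It has \emph{factor} $p(c)\ge1$ if each such call with a bag $\ell$ takes time
  $\CO((1+|\ell|)\cdot p(c))$, and two values of the form $F\chi_S^B(c(x))$ can
  be compared in a fixed linear order in time $\CO(p(c))$.
\end{definition}

The order is the one that the algorithm underlying~\cite{WMS21} uses for sorting.

\begin{example}\label{ex:pow}
  For $\Powf$, the edges are the transitions. There is only one label, so a bag
  is a number. Take $w(x,B)=(|c(x)\setminus B|,|c(x)\cap B|)$,
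  $\init(o,\ell)=(0,\ell)$, and
  \[
    \update(\ell,(a,b))=\big((a+b-\ell,\ell),\;t,\;(a+\ell,b-\ell)\big),
  \]
  where $0\in t$ iff $a>0$, $1\in t$ iff $b>\ell$, and $2\in t$ iff $\ell>0$.
  The factor is $1$.
\end{example}

We store each block as a doubly linked list, together with its size and its
formula. Each state knows its block, its place in that list, and its incoming
edges. A log entry holds a list of the elements of $S_j$ and pointers to
$\sigma_j$ and $\beta_j$; the set $B_j$ is not stored. Each edge points to a
memory \emph{cell}, and at the end of round $i$ we will have:
\begin{enumerate}
\item[(W)] For all $x\in C$ and $D\in P_i$, the edges from $x$ into $D$, if there
  are any, point to one cell. This cell holds $w(x,D)$, and no other edge points
  to it.
\end{enumerate}

\begin{algorithm}[Implementation of round $i$]\label{impl}\leavevmode
  \begin{enumerate}
  \item[(I1)] \emph{Evaluate.} If $i=0$, compute $w(x,C)$ by $\init$ for every
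    state $x$, and store it in a cell shared by the edges leaving $x$. Obtain
    $v_0(x)$ from $\update(\ell(x,C),w(x,C))$. All states are \emph{active}.

    If $i\ge1$, collect the edges into $S_i$ by source. For each source $x$
    found, read $w(x,B_i)$ from the cell of its collected edges and compute
    \[
      (w',v_i(x),w'')=\update(\ell(x,S_i),w(x,B_i)),\qquad
      ({-},u(x),{-})=\update(\emptyset,w(x,B_i)).
    \]
    Write $w''$ into the old cell, and redirect the collected edges of $x$ to a
    new cell holding $w'$. The \emph{active} states are the sources found that
    have $v_i(x)\ne u(x)$.
  \item[(I2)] \emph{Group.} Collect the active states by block, and call
    $\group(X)$ for each resulting set $X$. The procedure $\group(X)$ finds a
    median $t$ of the family $(v_i(x))_{x\in X}$ and outputs the set
    $\{x\in X\mid v_i(x)=t\}$. It then calls itself on
    $\{x\in X\mid v_i(x)<t\}$ and on $\{x\in X\mid v_i(x)>t\}$, omitting empty
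    sets.
  \item[(I3)] \emph{Split.} Take the output sets $G$ in turn. Unless $G$ is all
    of the current block $T$ containing it, apply (A1)--(A3) to $T$ and the
    value $t$ of $v_i$ on $G$.
  \end{enumerate}
\end{algorithm}

Medians are found by the algorithm of Blum et al.~\cite{BFPRT}, which selects
the $\lceil r/2\rceil$-th smallest of $r$ linearly ordered items
deterministically, with $\CO(r)$ comparisons and other steps.

\begin{theorem}\label{thm:time}
  Given a refinement interface with factor $p(c)$ and an encoding with $m$
  edges, Algorithm~\ref{impl} implements Algorithm~\ref{alg} in total time
  $\CO((m+n)\cdot\log n\cdot p(c))$.
\end{theorem}

\section{Domain-Specific Certificates}\label{sec:domain}

The certificates of~\cite{WMS21} can be rewritten in customary modalities such
as $\Diamond$. The same is true here, under the same hypothesis.

\begin{definition}[\cite{WMS21}]
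  A \emph{domain-specific interpretation} provides a nullary modality $\tau_o$
  for each $o\in F1$ and a binary modality $\lambda_t$ for each $t\in F3$,
  typically Boolean expressions over given modalities, such that
  $\sem{\tau_o}_1=\{o\}$ and
  \[
    \big\{t'\in\sem{\lambda_t}_3(\{2\},\{1\})\;\big|\;
      F\chi_{\{1,2\}}(t')=F\chi_{\{1,2\}}(t)\big\}=\{t\}.
  \]
\end{definition}

\begin{proposition}\label{prop:domain}
  Theorem~\ref{thm:correct} remains true if step \textup{(A1)} uses
  $\theta=\tau_{F!(t)}$ in round $0$ and
  $\theta=\lambda_t(\beta_i\wedge\sigma_i,\beta_i\wedge\neg\sigma_i)$ in rounds
  $i\ge1$.
\end{proposition}

If the expressions $\tau_o$ and $\lambda_t$ have size at most $s$, then the
resulting dag has $\CO(s\cdot k)$ nodes.

\begin{example}
  For $\Powf$, take $\tau_\emptyset=\neg\Diamond\top$,
  $\tau_{\{0\}}=\Diamond\top$ and
  $\lambda_t(\delta,\rho)=\pm\Diamond\delta\wedge\pm\Diamond\rho$. Here the first
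  conjunct is negated iff $2\notin t$, and the second iff $1\notin t$. The
  condition on $\lambda_t$ holds because $\Powf\chi_{\{1,2\}}(t')$ determines
  whether $0\in t'$. With Example~\ref{ex:pow}, we obtain Hennessy-Milner
  certificates for all bisimilarity classes of a transition system, of total dag
  size $\CO(k)$, in time $\CO((m+n)\log n)$.
\end{example}

\section{Conclusions and Further Work}

A log of binary splits can serve both as the worklist of partition refinement
and as the source of the certificates. This gives a short proof of the
quasilinear-time theorem of Wißmann, Milius and Schröder, with a formula dag
that is linear in the number of classes.

For cancellative functors, they also construct certificates without
negation~\cite[Sec.~4]{WMS21}. We have not reproved this variant, since binary
splits use negation to describe the remainder of a block. It would be
interesting to see how the log is best adapted to that case, and how the
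algorithm performs in practice, where one would choose random pivots in place of
exact medians.

\begin{thebibliography}{99}\small
\bibitem{BFPRT} M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
  Time bounds for selection. \emph{J. Comput. Syst. Sci.}, 7(4):448--461, 1973.
\bibitem{Cleaveland} R.~Cleaveland. On automatically explaining bisimulation
  inequivalence. In \emph{CAV 1990}, LNCS 531. Springer, 1991.
\bibitem{DMSW19} H.-P. Deifel, S.~Milius, L.~Schröder, and T.~Wißmann. Generic
  partition refinement and weighted tree automata. In \emph{FM 2019}.
  arXiv:1811.08850.
\bibitem{DHS03} S.~Derisavi, H.~Hermanns, and W.~H. Sanders. Optimal state-space
  lumping in Markov chains. \emph{Inf. Process. Lett.}, 87(6):309--315, 2003.
\bibitem{FG10} S.~Figueira and D.~Gorín. On the size of shortest modal
  descriptions. In \emph{Advances in Modal Logic 8}, 2010.
\bibitem{Hopcroft} J.~Hopcroft. An $n\log n$ algorithm for minimizing states in
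  a finite automaton. In \emph{Theory of Machines and Computations}. Academic
  Press, 1971.
\bibitem{JW23} J.~Jacobs and T.~Wißmann. Fast coalgebraic bisimilarity
  minimization. In \emph{POPL 2023}. arXiv:2204.12368.
\bibitem{Korver} H.~Korver. Computing distinguishing formulas for branching
  bisimulation. In \emph{CAV 1991}, LNCS 575. Springer, 1992.
\bibitem{MG23} J.~Martens and J.~F. Groote. Computing minimal distinguishing
  Hennessy-Milner formulas is NP-hard, but variants are tractable. In
  \emph{CONCUR 2023}. arXiv:2307.05265.
\bibitem{MS76} I.~Munro and P.~M. Spira. Sorting and searching in multisets.
  \emph{SIAM J. Comput.}, 5(1):1--8, 1976.
\bibitem{PT87} R.~Paige and R.~E. Tarjan. Three partition refinement algorithms.
  \emph{SIAM J. Comput.}, 16(6):973--989, 1987.
\bibitem{Pattinson} D.~Pattinson. Coalgebraic modal logic: soundness,
  completeness and decidability of local consequence. \emph{Theor. Comput.
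  Sci.}, 309:177--193, 2003.
\bibitem{Rutten} J.~Rutten. Universal coalgebra: a theory of systems.
  \emph{Theor. Comput. Sci.}, 249:3--80, 2000.
\bibitem{SKKMH} T.~Sanada, R.~Kojima, Y.~Komorida, K.~Muroya, and I.~Hasuo.
  Explicit Hopcroft's trick in categorical partition refinement.
  arXiv:2307.15261, 2023.
\bibitem{Schroder} L.~Schröder. Expressivity of coalgebraic modal logic: the
  limits and beyond. \emph{Theor. Comput. Sci.}, 390:230--247, 2008.
\bibitem{SMJ16} R.~Smetsers, J.~Moerman, and D.~N. Jansen. Minimal separating
  sequences for all pairs of states. In \emph{LATA 2016}. Springer, 2016.
\bibitem{Valmari12} A.~Valmari. Fast brief practical DFA minimization.
  \emph{Inf. Process. Lett.}, 112(6):213--217, 2012.
\bibitem{VF10} A.~Valmari and G.~Franceschinis. Simple $O(m\log n)$ time Markov
  chain lumping. In \emph{TACAS 2010}, LNCS 6015, pages 38--52. Springer, 2010.
\bibitem{WDMS20} T.~Wißmann, U.~Dorsch, S.~Milius, and L.~Schröder. Efficient
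  and modular coalgebraic partition refinement. \emph{Log. Methods Comput.
  Sci.}, 16(1):8:1--8:63, 2020.
\bibitem{WMS21} T.~Wißmann, S.~Milius, and L.~Schröder. Explaining behavioural
  inequivalence generically in quasilinear time. In \emph{CONCUR 2021}, LIPIcs
  203, article 32. arXiv:2105.00669.
\bibitem{WMS22} T.~Wißmann, S.~Milius, and L.~Schröder. Quasilinear-time
  computation of generic modal witnesses for behavioural inequivalence.
  \emph{Log. Methods Comput. Sci.}, 18(4):6:1--6:48, 2022.
\end{thebibliography}

\appendix
\section{Appendix: Omitted Proofs}

\subsection*{Details for Section~\ref{sec:prelim} (Preliminaries)}

\begin{proof}[Proof of Proposition~\ref{prop:adequacy}]
  For a morphism $h\colon(C,c)\to(D,d)$, we have
  $\sem{\phi}_{(C,c)}=h^{-1}[\sem{\phi}_{(D,d)}]$ by induction on $\phi$.
  Preimages commute with the Boolean operations, and the modal case follows from
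  naturality and $Fh\cdot c=d\cdot h$.
\end{proof}

\subsection*{Details for Section~\ref{sec:main} (Constructing Distinguishing Formulae)}

The liftings in Definition~\ref{def:mod} are natural because
$\chi_{U\cap B}^B\cdot f=\chi_{f^{-1}[U]\cap f^{-1}[B]}^{f^{-1}[B]}$.

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
  At the end of round $i$, the map $v_i$ is constant on every block. Blocks only
  shrink, so a map that is constant on all blocks remains so. We use induction
  on $i$. The map $q_0$ is constant and hence factors through $\chi_C^C$. So
  $Fq_0\cdot c$ factors through $v_0$, which settles the case $i=0$.

  For $i\ge1$, write $P_i=A+A'$ with $A=P_{i-1}\setminus\{B_i\}$ and
  $A'=\{S_i,B_i\setminus S_i\}$. Under the evident bijections
  $A+1\cong P_{i-1}$ and $1+A'\cong3$, we have
  \[
    (A+{!})\cdot q_i=q_{i-1}
    \qquad\text{and}\qquad
    ({!}+A')\cdot q_i=\chi_{S_i}^{B_i}.
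  \]
  By zippability, $Fq_i(c(x))$ is thus determined by $Fq_{i-1}(c(x))$ and
  $v_i(x)$. Both are constant on blocks at the end of round $i$, the former by
  the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
  The equations~\eqref{eq:inv} hold initially. If they hold before a split in
  round $i$, then $\sem{\theta}=\{x\in C\mid v_i(x)=t\}$ by
  Definition~\ref{def:mod}. Therefore
  \begin{equation}\label{eq:test}
    T\cap\sem{\theta}=G,
  \end{equation}
  so (A2) and (A3) preserve~\eqref{eq:inv}.

  Each split adds one block, so the number $N$ of splits is less than $n$. The
  algorithm stops after round $N$, with $P=P_N$. By Lemma~\ref{lem:stable},
  there is a map $d\colon P_N\to FP_N$ with $d\cdot q_N=Fq_N\cdot c$. Thus $q_N$
  is a morphism, and states in the same block are equivalent. Conversely, each
  block $T=\sem{\phi_T}$ is a union of $\sim$-classes by
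  Proposition~\ref{prop:adequacy}. Hence $P=C/{\sim}$ and $N=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
  There is one node for $\top$, and each of the $k-1$ splits adds one modality
  and two conjunctions.

  We show by induction on $j$ that $\sigma_j$ and $\beta_j$ have height at most
  $j$, and that $\phi_T$ has height at most $j+1$ for $T\in P_j$. This is clear
  for $j=0$. Split $j\ge1$ takes place in a round $i<j$, so its formula $\theta$
  has height at most $i+1\le j$. The formula $\beta_j$ belongs to a block of
  $P_{j-1}$, so it also has height at most $j$. The two new conjunctions then
  have height at most $j+1$. Finally, take $j=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
  \emph{Correctness.} We use induction on the rounds. Round $0$ establishes (W),
  and $\group(C)$ outputs all fibres of $v_0$. Let $i\ge1$. Since
  $B_i\in P_{i-1}$, condition (W) for round $i-1$ shows that (I1) reads the
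  right weights. By~\eqref{eq:update}, it computes the right values $v_i(x)$,
  $w'=w(x,S_i)$ and $w''=w(x,B_i\setminus S_i)$, and $u(x)$ is the value at $x$
  of the map
  \[
    u=F\chi_\emptyset^{B_i}\cdot c\colon C\to F3.
  \]
  If $x$ has no edge into $S_i$, then $\ell(x,S_i)=\ell(x,\emptyset)$. Comparing
  the instances $S=S_i$ and $S=\emptyset$ of~\eqref{eq:update} then gives
  \[
    v_i(x)=u(x)\qquad\text{and}\qquad w(x,B_i\setminus S_i)=w(x,B_i).
  \]
  By the second equation, the cells that (I1) leaves alone need no change, so
  (W) holds for round $i$. By the first, the active states are exactly the
  $x\in C$ with $v_i(x)\ne u(x)$.

  The map $\chi_\emptyset^{B_i}$ factors through $q_{i-1}$, so $u$ is constant on
  each block $T$ by Lemma~\ref{lem:stable}. Hence the inactive states of $T$, if
  there are any, form one fibre of $v_i$ on $T$, and (I2) outputs all the other
  fibres. In every round, then, (I3) performs legal splits and ends with $v_i$
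  constant on all blocks.

  \emph{Cost without recursive calls.} Let $e_i$ be the number of edges into
  $S_i$. Round $i$ has at most $|S_i|+e_i$ active states. Collecting by source or
  by block takes linear time, using one bucket per state or block and a list of
  the buckets in use. A call $\group(X)$ costs $\CO(|X|\cdot p(c))$, not counting
  its subcalls. Splitting off $G$ costs $\CO(|G|)$: we move $G$ to a new block,
  create three dag nodes, and copy the smaller part, of size at most $|G|$, to
  the log. So round $i$ costs $\CO((|S_i|+e_i)\cdot p(c))$, apart from the
  recursive calls of $\group$.

  If $x\in S_j$ and $j\ge1$, then split $j$ shrinks the block of $x$ to at most
  half its size. Thus each state lies in $S_i$ for at most $1+\log_2n$ indices
  $i$, and
  \[
    \textstyle\sum_i\,(|S_i|+e_i)\le(n+m)(1+\log_2n).
  \]

  \emph{Cost of recursive calls.} Fix a state $x$, and list the arguments of
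  $\group$ that contain $x$ in chronological order, over the whole run. They form
  a descending chain. Indeed, within one round they are nested. The last one in
  that round includes the output set $G\ni x$, which becomes the block of $x$ and
  so includes all later arguments containing $x$. By the choice of the median,
  the argument of a recursive call is at most half as large as that of its
  caller, which is its predecessor in the chain. So $x$ takes part in at most
  $\log_2n$ recursive calls, and together these calls cost
  $\CO(n\cdot\log n\cdot p(c))$.
\end{proof}

\subsection*{Details for Section~\ref{sec:domain} (Domain-Specific Certificates)}

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
  The proof of Theorem~\ref{thm:correct} uses the shape of $\theta$ only to
  obtain~\eqref{eq:test}. So it suffices to show that a state $x\in T$ satisfies
  the new formula $\theta$ iff $v_i(x)=t$. Choose $y\in T$ with $v_i(y)=t$.

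  Let $i=0$. By naturality along $!\colon C\to1$, the state $x$ satisfies
  $\theta$ iff $F!(c(x))=F!(t)$, and $F!(t)=F!(c(y))$. The maps $!$ and
  $\chi_C^C$ factor through each other, so this holds iff $v_0(x)=v_0(y)$.

  Let $i\ge1$. By~\eqref{eq:inv}, the arguments of $\lambda_t$ denote $S_i$ and
  $B_i\setminus S_i$. By naturality along $\chi_{S_i}^{B_i}$, the state $x$
  satisfies $\theta$ iff $v_i(x)\in\sem{\lambda_t}_3(\{2\},\{1\})$. The map
  $F\chi_{\{1,2\}}\cdot v_i=F\chi_{B_i}\cdot c$ factors through
  $Fq_{i-1}\cdot c$, so it is constant on $T$ by Lemma~\ref{lem:stable}. Hence
  $F\chi_{\{1,2\}}(v_i(x))=F\chi_{\{1,2\}}(t)$, and the condition on $\lambda_t$
  shows that $x$ satisfies $\theta$ iff $v_i(x)=t$.
\end{proof}

\end{document}
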